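\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Hy}{\mathbb H^3}
\newcommand{\Ao}{\mathring A}
\newcommand{\B}{\mathcal B}
\newcommand{\mv}{\mathbf m}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[CMC-characterization for all decay rates]{The sharp characterization of asymptotically hyperbolic Riemannian $3$-manifolds by CMC-foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The mass of an asymptotically hyperbolic $3$-manifold is defined for decay rates $\tau>\frac32$. For $\tau>\frac52$ and timelike mass vector, Nerz constructed a foliation by spheres of constant mean curvature (CMC) and stated that such a foliation characterizes these manifolds. We prove existence of the foliation and give a characterization in the whole range $\frac32<\tau\le3$. For $\tau<2$, curvature decay along the leaves, almost stability, and bounds on the Hawking mass suffice. For $\tau\ge2$, one more condition is necessary and sufficient; it concerns the trace-free second fundamental form of the leaves. Explicit examples show that this condition cannot be omitted. In particular, it has to be added to Nerz's statement.
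\end{abstract}
\maketitle

\section{Introduction}
Foliations by CMC-spheres entered the study of isolated systems in 1996, when Huisken-Yau used them to define a center of mass, \cite{HY}. For asymptotically Euclidean manifolds, they are now known to exist under the decay which is needed to define the mass, \cite{N15a,EK}, and Nerz showed that their existence characterizes such manifolds, \cite{N15b}. In the hyperbolic setting, large CMC-surfaces were constructed by Rigger, Neves-Tian, Mazzeo-Pacard, and Chodosh, \cite{Rig,NT1,NT2,MP,Cho}; see \cite{Ten} for a spacetime version. To our knowledge, the weakest decay treated so far for timelike mass vector is that of Nerz, who requires a decay rate $\tau>\frac52$ and points out the gap to the threshold $\frac32$ of the mass, \cite{N16}. In \cite[Thm~1]{N17}, he states the converse for $\frac52<\tau<3$: a suitable family of CMC-spheres yields an asymptotically hyperbolic chart with the same decay rate.

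We close this gap in both directions. We also find that the converse changes its form at $\tau=2$.

\subsection{The main results}
\begin{maintheorem}[CMC-characterization for all decay rates]\label{main}
Let $\tau\in(\frac32,3]$ and $\upsilon>3$. A Riemannian $3$-manifold $(M,g)$ is $\mathcal C^2_{\tau,\upsilon}$-asymptotically hyperbolic with timelike mass vector if and only if it is foliated outside a compact set by spheres $\{\Sigma_\sigma\}_{\sigma>\sigma_0}$ of mean curvature $2\coth\sigma$ such that, for some constant $c$,
\begin{enumerate}
\item[(a)] $|\Ric+2g|\le ce^{-\tau\sigma}$ and $|R+6|\le ce^{-\upsilon\sigma}$ on $\Sigma_\sigma$;
\item[(b)] $\Sigma_\sigma$ has $-ce^{-3\sigma}$-controlled instability (for instance, it is stable);
\item[(c)] the hyperbolic Hawking mass satisfies $c^{-1}\le|m(\Sigma_\sigma)|\le c$;
\item[(d)] $e^{2\sigma}\max_{\Sigma_\sigma}|\Ao|$ is bounded if $\tau=2$ and tends to zero if $\tau>2$. Nothing is required if $\tau<2$.
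\end{enumerate}
Furthermore, in such a manifold every foliation with {\upshape(a)--(c)} satisfies {\upshape(d)}, and its Hawking masses converge to the total mass $m_\infty$. Its large leaves have invertible stability operator and are strictly stable if $m_\infty>0$.
\end{maintheorem}

Here $\Ao$ is the trace-free second fundamental form. The other notions are defined in Section~\ref{sec:not}.

\begin{maintheorem}[Condition (d) cannot be omitted]\label{counter}
For every $m>0$, there are complete metrics $g_1,g_2$ on $\R^3$, each foliated outside a compact set by strictly stable CMC-spheres of Hawking mass $m$, with the following properties.
\begin{enumerate}
\item[(i)] $g_1$ satisfies {\upshape(a)--(c)} with $\tau=3$, $\upsilon=4$. It also satisfies the hypotheses on the CMC-cover in \cite[Thm~1]{N17} whenever $\upsilon\le4$. It is not asymptotically hyperbolic of any order greater than $2$.
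\item[(ii)] $g_2$ satisfies {\upshape(a)--(c)} with $\tau=2$, $\upsilon<4$. It is not asymptotically hyperbolic of order $2$.
\end{enumerate}
\end{maintheorem}

\begin{remark}[The range is optimal]
For $\tau>3$ the mass vector vanishes. For $\tau=\frac32$, hyperbolic space has charts with timelike mass vector, \cite[Sect.~2]{CH}, while all its CMC-spheres are geodesic spheres and have Hawking mass zero.
\end{remark}

\begin{remark}[Comparison with Nerz's theorem]
Nerz starts from a locally unique cover with timelike Ricci-mass and a weaker bound on the instability. According to \cite[Prop.~4.6, Lemma~4.8, Prop.~5.1]{N17}, in his range $\tau>\frac52$ the large leaves of such a cover form a foliation with (a)--(c). By Theorem~\ref{counter}, the `if' part of \cite[Thm~1]{N17} does not hold as stated, and Theorem~\ref{main} contains its corrected form. The metric $g_1$ contradicts \cite[Lemma~5.3]{N17}. In the proof of that lemma, a damping term is dropped from a differential inequality which is then integrated from infinity. We use no result of \cite{N17}.
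\end{remark}

If the curvature decays with the \emph{distance} from a convex set, then conformal compactifications were obtained in \cite{ST,BG,HQS,Gic}. In (a), decay is measured by $\sigma$ instead, and a main difficulty is to show that $\sigma$ behaves like a distance. For $\tau\le2$, the error term in the Gau\ss\ equation is at least as large as the curvature $\sinh^{-2}\sigma$ of the model sphere, so this equation does not even show that the leaves are almost round. We use instead an identity which couples the Hawking mass to the Liouville action of the leaves. For existence, the point is that the decay of the scalar curvature makes the error in the mean curvature much smaller in $W^{-1,p}$ than in $L^p$.

\section{Structure of the paper}
Section~\ref{sec:not} fixes definitions and recalls some standard facts. We study a single leaf in Section~\ref{sec:sph} and the whole foliation in Section~\ref{sec:fol}, and we construct the charts in Section~\ref{sec:chart}. Section~\ref{sec:ex} treats CMC-spheres in a given chart and contains the existence proof. Theorems~\ref{main} and~\ref{counter} are proved in Sections~\ref{sec:proof} and~\ref{sec:counter}.

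\section{Assumptions and notation}\label{sec:not}
\begin{notation}[Tensors and constants]
The hyperbolic metric is $b=dr^2+\sinh^2r\,\Omega$, where $\Omega$ is the metric of the unit sphere $\Sp\subset\R^3$ with coordinates $x=(x_i)$. Integrals and norms on $\Sp$ refer to $\Omega$. We put $E=\Ric+2g$. A surface $\Sigma$ has metric $\gamma$, outer normal $\nu$, second fundamental form $A$, mean curvature $H=\tr A$, and Gau\ss\ curvature $K$. Unlike in \cite{N17}, geodesic spheres have $H>0$. We write $\bar f$ for the mean value of $f$ on $\Sigma$ and
\[ Q=|A|^2+\Ric(\nu,\nu),\qquad L=\Delta+Q,\qquad \B(f)=\int_\Sigma|\nabla f|^2-Qf^2 .\]
Throughout, $\theta\in(\frac32,2)$ is a fixed number with $\theta\le\tau$, and $\sigma$ is large. The constants $C$ and $\delta>0$ do not depend on $\sigma$ and may change from line to line.
\end{notation}

\begin{definition}[Asymptotically hyperbolic manifolds and their mass]
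A smooth manifold $(M,g)$ is \emph{$\mathcal C^2_{\tau,\upsilon}$-asymptotically hyperbolic}, or asymptotically hyperbolic \emph{of order $\tau$}, if a smooth chart identifies the complement of a compact set with a neighborhood of infinity in $\Hy$ such that $h=g-b$ satisfies
\[ |h|+|\nabla h|+|E|\le Ce^{-\tau r},\qquad |R+6|\le Ce^{-\upsilon r}. \]
Let $\mathbb U(V)=V(\dv h-d\tr h)-h(\nabla V,\cdot)+\tr h\,dV$, computed with $b$. The \emph{mass vector} is
\[ \mv^\alpha=\frac1{16\pi}\lim_{t\to\infty}\int_{\{r=t\}}\mathbb U(V_\alpha)(\partial_r),\qquad V_0=\cosh r,\quad V_i=x_i\sinh r. \]
If it is timelike, then an isometry of $\Hy$ brings it to the form $(m_\infty,0)$, and $m_\infty\ne0$ is the \emph{total mass}.
\end{definition}

For $\tau>\frac32$ and $\upsilon>3$ the limit exists. Any two such charts differ by an isometry of $\Hy$ up to a displacement which tends to zero, and their mass vectors differ by that isometry, \cite[Thm~2.3 and its proof]{CH}.

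\begin{definition}[Round spheres and foliations]
A CMC-surface has \emph{$\alpha$-controlled instability} if $\B(f)\ge\alpha\int f^2$ whenever $\bar f=0$. Its \emph{hyperbolic Hawking mass} is
\[ m(\Sigma)=\Big(\frac{|\Sigma|}{16\pi}\Big)^{1/2}\Big(1-\frac1{16\pi}\int_\Sigma(H^2-4)\Big). \]
Foliations are smooth, $\nu$ points towards increasing $\sigma$, and $M\setminus\bigcup_{\sigma>\sigma_1}\Sigma_\sigma$ is compact for each $\sigma_1>\sigma_0$. A sphere with $H=2\coth\sigma$, or a foliation by such spheres, is \emph{round} if it satisfies (a)--(c).
\end{definition}

Let $\Sigma$ be a sphere with $H=2\coth\sigma$ and area $4\pi\rho^2$. Put $s=\sinh\sigma$, $\kappa=\rho^2/s^2$, and $\zeta=\frac12(|\Ao|^2+R+6)$. Then $m=\frac\rho2(1-\kappa)$, and the Gau\ss\ equation gives
\begin{equation}\label{gauss}
K=s^{-2}+\tfrac12(R+6)-E(\nu,\nu)-\tfrac12|\Ao|^2,\qquad Q=3s^{-2}-K+\zeta .
\end{equation}
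Under (a), the Gau\ss-Bonnet theorem forces $\rho\to\infty$ as $\sigma\to\infty$. Then (c) gives $\kappa=1+O(\rho^{-1})$ and $\rho=s+O(1)$.

The Codazzi equation is a $\bar\partial$-equation for the Hopf differential with right hand side bounded by $|E|$. Let $U\subset\Sigma$ be conformally parametrized by the unit disc $\{|\xi|<1\}$, with $\gamma$ uniformly equivalent to $\ell^2|d\xi|^2$. By the Cauchy integral formula, at the center of $U$
\begin{equation}\label{codazzi}
|\Ao|\le C\big(\ell^{-1}\|\Ao\|_{L^2(U)}+\ell\max\nolimits_\Sigma|E|\big).
\end{equation}

\begin{notation}[Conformal data]
By uniformization and Hersch's lemma, we identify $\Sigma$ with $\Sp$ such that
\[ \gamma=\rho^2e^{2w}\Omega,\qquad \fint_{\Sp}e^{2w}=1,\qquad\int_{\Sp}x\,e^{2w}=0 .\]
For any conformal identification $\gamma=e^{2\phi}\Omega$, let
\[ J=\fint_{\Sp}(|\nabla\phi|^2+2\phi)-\log\fint_{\Sp}e^{2\phi},\qquad T=\text{trace-free part of }d\phi\otimes d\phi-\nabla^2\phi. \]
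Neither depends on the identification, and $\dv_\gamma T=\frac12dK$. The improved Onofri inequality of Gui-Moradifam \cite{GM} states that $J\ge\frac12\fint|\nabla w|^2$. As $J=\fint(|\nabla w|^2+2w)$, this gives
\begin{equation}\label{onofri}
\|w\|_{H^1}^2\le C(J+J^2).
\end{equation}
By Trudinger's inequality, a bound on $\|w\|_{H^1}$ bounds $e^{2w}$ in every $L^p$, $p<\infty$.
\end{notation}

\section{Regularity of round spheres}\label{sec:sph}
\begin{lemma}[Round spheres have no thin necks]\label{neck}
Every round sphere satisfies
\[ \int_\Sigma|\Ao|^2+|\zeta|\le C\rho^{-1},\qquad |\Ao|\le C\rho^{-1-\delta},\qquad |K|+|Q|\le C\rho^{-\theta}. \]
If $u>0$ and $Lu\ge0$, then $\max u\le C\rho^{2-\theta}\bar u$ and $\int_\Sigma u|T|^2\le C\rho^{2-2\theta}\bar u$.
\end{lemma}
\begin{proof}
We begin with a weighted form of the argument of Christodoulou-Yau, \cite{CY}. Let $0\le\psi\le1$ be Lipschitz and not identically zero. Choose a conformal diffeomorphism $y:\Sigma\to\Sp$ with $\int\psi y=0$. As $\sum_i\B(\psi y_i)=\B(\psi)+\int\psi^2|\nabla y|^2$, condition (b) gives
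\begin{equation}\label{hersch}
\B(\psi)\ge-8\pi-C\rho^{-1}.
\end{equation}
By \eqref{gauss}, $\B(1)=4\pi-12\pi\kappa-\int\zeta$. With (a), this proves the first estimate.

Put $\ell^{-2}=\max\{\max|K|,\rho^{-\theta}\}$. We claim that the injectivity radius is at least $\ell/C$. Otherwise, Klingenberg's lemma provides a simple closed geodesic $\Gamma$ of length $\ve\ell$ with $\ve$ small. It bounds discs $D_1,D_2$ with total curvature $2\pi$ each and with area fractions $t\le\frac12$ and $1-t$. The $\ell$-neighborhood of $\Gamma$ has area at most $C\ve\ell^2$, and $\ell\le\rho$. Let $\psi_i=\min\{1,\operatorname{dist}(\cdot,\Gamma)/\ell\}$ on $D_i$ and $\psi_i=0$ elsewhere. Up to errors $O(\ve+\rho^{-1})$, we get from \eqref{gauss}
\[ \bar\psi_1=t,\qquad\B(\psi_1)=2\pi-12\pi t,\qquad \B(\psi_2)=12\pi t-10\pi\le-4\pi .\]
Up to such errors, \eqref{hersch} for $\psi_2$ gives $t\ge\frac16$, hence $\B(\psi_1)\le0$, and therefore $\B(\bar\psi_2\psi_1-\bar\psi_1\psi_2)\le-\frac\pi9$. This contradicts (b) and proves the claim.

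Consequently, each point is the center of a conformal disc $U$ on which $\gamma=\ell^2e^{2\chi}|d\xi|^2$ with $\|\chi\|_{W^{2,4}}\le C$. By \eqref{gauss}, \eqref{codazzi}, and $\ell^2\le\rho^\theta$,
\[ \ell^{-2}\le C\rho^{-\theta}+\max|\Ao|^2\le C\rho^{-\theta}+C\ell^{-2}\rho^{-1}. \]
Thus $\ell$ is comparable to $\rho^{\theta/2}$. Now \eqref{codazzi} on discs of the smaller size $\rho^{\theta/2-1/4}$ gives $|\Ao|\le C\rho^{-\theta/2-1/4}\le C\rho^{-1-\delta}$. The bounds on $K$ and $Q$ follow.

In the coordinate $\xi$, we have $T=\operatorname{Re}[(\mathcal S-2\chi_{\xi\xi}+2\chi_\xi^2)d\xi^2]$, where $\mathcal S$ is the Schwarzian derivative of the uniformizing map of $\Sigma$. This map is univalent, so $|\mathcal S|\le6(1-|\xi|^2)^{-2}$ by the Kraus-Nehari theorem, \cite{Neh}. Hence $\int_{U'}|T|^2\le C\ell^{-2}$ for $U'=\{|\xi|<\frac12\}$. The local maximum principle for subsolutions gives $\sup_{U'}u\le C\ell^{-2}\int_Uu$. The last two estimates follow by covering $\Sigma$ with discs $U'$ such that the discs $U$ have bounded overlap.
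\end{proof}

The next lemma replaces \cite[Prop.~4.3]{N16}. What matters is that the error in \eqref{kernel} is quadratic in $\|w\|_{H^1}$.

\begin{lemma}[The stability operator]\label{jacobi}
Let $\Sigma$ be a sphere with $H=2\coth\sigma$ which satisfies {\upshape(a)}, {\upshape(c)}, $|\Ao|\le C\rho^{-1-\delta}$, and $\|w\|_{H^1}^2\le C\rho^{-1}$. Then $\|w\|_{C^1}\le C\rho^{-\delta}$. If $(L+\lambda\rho^{-2})u=2ts^{-2}$ with constants $t$ and $|\lambda|\le C\rho^{-\delta}$, then there is $\beta\in\R^3$ such that, with $N=|t|+|\beta|$,
\begin{gather}
\|u-t-\beta\cdot x\|_{C^1(\Sp)}\le C\rho^{-\delta}N,\label{shape}\\
\Big|\frac{6m}\rho-\lambda\Big|\,|\beta|\le C\Big(N\|w\|_{H^1}^2+\int_\Sigma|u\zeta|+N\rho^{-\delta}(\rho^{-1}+|\lambda|)\Big).\label{kernel}
\end{gather}
\end{lemma}
\begin{proof}
We work on $\Sp$. From $\Delta w=1-\rho^2Ke^{2w}$ and $|K|\le C\rho^{-\theta}$, we get $\|w\|_{W^{2,p}}\le C_p\rho^{2-\theta}$. The Gagliardo-Nirenberg inequality yields
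\[ \|w\|_{C^1}\le C_p\,\rho^{-(1-a)/2+a(2-\theta)},\qquad a=\tfrac p{2p-2}. \]
For large $p$ the exponent is negative, because $\theta>\frac32$.

Put $v=e^wu$, $\omega=6m/\rho-\lambda$, and $\hat\zeta=\rho^2e^{2w}\zeta=O(\rho^{-\delta})$. By \eqref{gauss}, the equation for $u$ becomes
\begin{equation}\label{veq}
(\Delta+2)v=2t\kappa e^{3w}+2\nabla w\cdot\nabla v+\big(\omega e^{2w}-3(e^{2w}-1)-|\nabla w|^2-\hat\zeta\big)v .
\end{equation}
Write $v=t+\beta\cdot x+y$ with $y$ orthogonal to the $x_i$. The $W^{2,4}$-estimate for $\Delta+2$ gives $\|y\|_{C^1}\le C\rho^{-\delta}(N+\|y\|_{C^1})$, which proves \eqref{shape}. The $L^2$-estimate then gives
\begin{equation}\label{yest}
\|y\|_{H^1}\le CN(\|w\|_{H^1}+\rho^{-1}+|\lambda|)+C\Big(N\int_\Sigma|u\zeta|\Big)^{1/2}.
\end{equation}
Integrate \eqref{veq} against $x_i$. The left hand side vanishes, and the term containing $\omega$ gives $\frac{4\pi}3\omega\beta_i+O(\rho^{-\delta}|\omega|N)$. By the normalization of $w$, the integrals $\int w$, $\int wx_i$, and $\int e^{3w}x_i$ are $O(\|w\|_{L^2}^2)$. Integration by parts shows
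\[ 2\int x_i\nabla w\cdot\nabla(\beta\cdot x)-6\int wx_i\,\beta\cdot x=-2\beta_i\int w .\]
All other terms are bounded by $C(N\|w\|_{H^1}^2+\|w\|_{H^1}\|y\|_{H^1}+\int_\Sigma|u\zeta|)$. With \eqref{yest}, this proves \eqref{kernel}.
\end{proof}

\section{Regularity of round foliations}\label{sec:fol}
Let $\{\Sigma_\sigma\}$ be a round foliation with lapse function $u=|\nabla\sigma|^{-1}$. A prime denotes $d/d\sigma$. The variation formulas for mean curvature and area read
\begin{equation}\label{lapse}
Lu=2s^{-2},\qquad \rho'=\rho\,\bar u\coth\sigma>0 .
\end{equation}
The following identity is of the type of Polyakov's formula, \cite{OPS}. For the role of $J$ in exactly hyperbolic manifolds, see \cite{KS}.

\begin{lemma}[Liouville action and Hawking mass]\label{polyakov}
\[ J'+\frac{4m'}\rho=\frac1{4\pi}\int_{\Sigma_\sigma}u\,\big(H\zeta-2\langle T,\Ao\rangle\big). \]
\end{lemma}
\begin{proof}
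Uniformize the leaves smoothly in $\sigma$, so that $\gamma=e^{2\phi}\Omega$ and $2\phi'\gamma=2uA+\mathcal L_Y\gamma$ for a shift vector $Y$. Then $2\phi'=uH+\dv Y$, and the trace-free part of $\frac12\mathcal L_Y\gamma$ is $-u\Ao$. As $dK=2\dv T$,
\[ J'=\frac1{2\pi}\int_\Sigma\phi'(K-\rho^{-2})=\frac H{4\pi}\int_\Sigma u(K-\rho^{-2})-\frac1{2\pi}\int_\Sigma u\langle T,\Ao\rangle. \]
Integrating $Lu=2s^{-2}$ and using \eqref{gauss}, we find
\[ \int_\Sigma u(K-\rho^{-2})=4\pi\big((3\kappa-1)\bar u-2\kappa\big)+\int_\Sigma u\zeta .\]
Differentiating $m=\frac\rho2(1-\kappa)$ gives
\begin{equation}\label{mprime}
m'=-\tfrac14\rho H\big((3\kappa-1)\bar u-2\kappa\big).
\end{equation}
The three formulas combine to the claim.
\end{proof}

\begin{proposition}[The leaves become round and concentric]\label{center}
We have $\|w\|_{C^1}\le C\rho^{-\delta}$, and the function $\eta(\sigma)=\max_{\Sigma_\sigma}(|u-1|+\rho|\nabla u|)$ is bounded and integrable near infinity.
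\end{proposition}
\begin{proof}
\emph{Step 1 ($J$ converges).} By Lemmas~\ref{neck} and~\ref{polyakov},
\[ |(J+4m/\rho)'|\le C\rho^{-2}\rho'+C\rho^{1-\theta}\bar u\le C\rho^{-\theta}\rho' .\]
Thus $J$ has a finite limit, and $w$ is bounded in $H^1$ by \eqref{onofri}.

\emph{Step 2 (the limit is zero).} We test (b) with the lapse function, as in Bray's monotonicity argument \cite{Bra}, but add a Ricci potential. As $m$ is bounded, there is a sequence $\sigma_k\to\infty$ along which $m'$ is bounded. On these leaves $\bar u=1+O(\rho^{-1})$ by \eqref{mprime}. Solve $\Delta_\gamma\psi=K-\rho^{-2}$ with $\bar\psi=0$. Then $\|\Delta_\Omega\psi\|_{L^2(\Sp)}\le C\rho^{2-\theta}$, so $|t\psi|\le\frac12$ for $t=\rho^{\theta-2}/C$. Let $f=\bar u(1+t\psi)$. By \eqref{lapse}, (b), and the bound on $\max u$,
\[ \B(f)+8\pi\kappa\bar u=\B(f-u)\ge-C\rho^{1-\theta}. \]
On the other hand, $-Q=\Delta\psi-(3\kappa-1)\rho^{-2}-\zeta$ gives
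\[ \B(1+t\psi)\le\int_\Sigma\big(t^2-2t(1+t\psi)\big)|\nabla\psi|^2-8\pi+\frac C\rho\le-\frac t2\int_\Sigma|\nabla\psi|^2-8\pi+\frac C\rho .\]
Hence $\int|\nabla\psi|^2\le C\rho^{3-2\theta}\to0$. On $\Sp$, we have $\Delta(w+\psi)=1-e^{2w}$. A weak $H^1$-limit $w_\infty$ of the functions $w$ therefore defines a metric $e^{2w_\infty}\Omega$ of curvature one with $\int xe^{2w_\infty}=0$, and so $w_\infty=0$. It follows that $e^{2w}\to1$ in $L^2$, then that $\nabla(w+\psi)\to0$ in $L^2$, and finally that $J(\sigma_k)\to0$.

\emph{Step 3 (integrability).} Since $H\ge2$ and $2\theta>3$, Lemmas~\ref{neck} and~\ref{polyakov} give
\begin{equation}\label{mono}
J'+\frac{4m'}\rho\ge\frac1{8\pi}\int_\Sigma u|\Ao|^2-C\rho^{-2-\delta}\rho' .
\end{equation}
Integration by parts shows $\int_\sigma^\infty m'/\rho=O(\rho^{-1})$. Integrating \eqref{mono} from $\sigma$ to $\infty$ thus yields $J\le C\rho^{-1}$. Multiplying \eqref{mono} by $\rho$, we get
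\[ J\rho'+\frac\rho{8\pi}\int_\Sigma u|\Ao|^2\le(\rho J+4m)'+C\rho^{-1-\delta}\rho'. \]
As $\rho J+4m$ is bounded, both non-negative terms on the left are integrable in $\sigma$.

Lemma~\ref{jacobi} now applies to the lapse function with $t=1$ and $\lambda=0$. Since $u>0$, \eqref{shape} implies $|\beta|\le2$. So $\eta$ is bounded, $\bar u\to1$, and $\rho'\ge\rho/2$. Finally, \eqref{shape}, \eqref{kernel}, and $|m|\ge c^{-1}$ give
\[ \eta\le C(|\beta|+\rho^{-\delta})\le C\Big(\rho J+\rho\int_\Sigma u|\Ao|^2+\rho^{-\delta}\Big), \]
which is integrable.
\end{proof}

\section{Construction of the charts}\label{sec:chart}
Fix $p>3$ and put $\|f\|_{k,\alpha}=\sup_ye^{\alpha r(y)}\|f\|_{W^{k,p}(B_1(y))}$ on $\Hy$. We use two linear facts. Let $k\in\{1,2\}$.
\begin{enumerate}
\item[(L1)] On vector fields, $\nabla^*\nabla+2+\lambda$ with $\lambda\ge0$ is an isomorphism from the space with norm $\|\cdot\|_{k,\alpha}$ to the one with norm $\|\cdot\|_{k-2,\alpha}$ if $0\le\alpha<1+\sqrt{3+\lambda}$.
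\item[(L2)] The same holds for the operator $\Delta_L+4$ on symmetric $2$-tensors if $0<\alpha<2$. Here $\Delta_L$ is the Lichnerowicz Laplacian.
\end{enumerate}
Both follow from interior estimates and the decay of the Green kernel with the distance $d$. This kernel is $O(e^{-(1+\sqrt{3+\lambda})d})$ in the first case, by Kato's inequality, and $O(e^{-(2-\ve)d})$ for all $\ve>0$ in the second, \cite[Prop.~D and Chap.~5]{Lee}.

We also note that a proper local diffeomorphism from $\{\sigma\ge\sigma_1\}$ to $\Hy$ restricts to a chart at infinity. Indeed, it is a covering over the simply connected set $\{r>r_1\}$ for large $r_1$, and its domain has one end.

\begin{lemma}[Improving a Lipschitz chart]\label{gauge}
Let $X$ be a bi-Lipschitz map from the end of $M$ onto a neighborhood of infinity in $\Hy$ with $|X_*g-b|\le Ce^{-\alpha r}$ almost everywhere and $|E|\le Ce^{-\tau r}$.
\begin{enumerate}
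\item[(i)] If $\alpha=1$, there is a smooth chart at distance $O(e^{-r})$ from $X$ in which $\|(\Delta_L+4)h\|_{0,\min\{\tau,2\}}$ and $\|h\|_{2,\theta}$ are finite, for every admissible $\theta$.
\item[(ii)] If $\alpha=\tau\le3$, there is a smooth chart with $|h|+|\nabla h|\le Ce^{-\tau r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the harmonic map gauge of DeTurck and Graham-Lee, \cite{GL}. Let $\lambda=0$ in case (i) and $\lambda=2$ in case (ii). Cut off $X_*g-b$ to obtain a metric $g'$ on $\Hy$ which equals $b$ for $r\le r_1$ and $X_*g$ for $r\ge r_1+1$. Consider maps $\Psi=\exp Z:(\Hy,g')\to(\Hy,b)$ and the Lagrangian $(|d\Psi|^2+\lambda|Z|^2)\,d\mathrm{vol}_{g'}$. For $|Z|\le1$, its Euler-Lagrange equation has the form
\begin{gather*}
(\nabla^*\nabla+2+\lambda)Z=\dv F_1+F_0,\qquad |F_0|\le C(|g'-b|+|Z|^2+|\nabla Z|^2),\\
|F_1|\le C|g'-b|(1+|\nabla Z|)+C|Z|(|Z|+|\nabla Z|).
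\end{gather*}
Here $F_1$ is affine and $F_0$ is quadratic in $\nabla Z$, with coefficients that are smooth in $(Z,g')$. The kernel bound behind (L1) applies, uniformly in $r_1$, to the weight $e^{\alpha\max\{r-r_1,0\}}$. For this weight $g'-b$ has size $O(e^{-\alpha r_1})$. Since $W^{1,p}\subset C^0$ and $L^{p/2}\subset W^{-1,p}$ locally, the contraction principle gives a solution with $\|Z\|_{1,\alpha}<\infty$ if $r_1$ is large.

Near infinity, the tension field $W$ of $\Phi=\Psi\circ X:(M,g)\to\Hy$ is the parallel transport of $\lambda Z$. The metric $g$ has bounded curvature and is not collapsed, so its $W^{2,p}$-harmonic radius is bounded below. In harmonic coordinates, elliptic regularity bounds $\Phi$ in $W^{3,p}$. Thus, on unit balls $\Phi^*b-g$ is bounded in $W^{2,p}$ and is $O(e^{-\alpha r})$ in $L^p$. It therefore tends to zero in $C^1$, and $\Phi$ restricts to a chart. In this chart
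\[ 2E=(\Delta_L+4)h+O(|W|+|\nabla W|)+O(|h||\nabla^2h|+|h|^2+|\nabla h|^2), \]
and interior estimates give $\|h\|_{2,\alpha}<\infty$. (We always cut off $h$ on a compact set.)

In case (ii), it remains to approximate $\Phi$ by a smooth chart in the fine $C^2$-topology. In case (i), $W=0$, so $\Phi$ is smooth, and the quadratic terms have finite $\|\cdot\|_{0,2}$. Now (L2) gives the claim.
\end{proof}

As in \cite{N17}, we obtain a first chart by integrating the lapse function from infinity. We use the normal flow to write $g=u^2d\sigma^2+\gamma_\sigma$ on $[\sigma_1,\infty)\times\Sp$.

\begin{proposition}[Charts of order less than two]\label{low}
A manifold with a round foliation has a chart as in Lemma~\ref{gauge}{\upshape(i)} in which $r=\sigma+o(1)$. In particular, it is $\mathcal C^2_{\theta,\upsilon}$-asymptotically hyperbolic.
\end{proposition}
\begin{proof}
Define a function $\varrho$ on $[\sigma_1,\infty)\times\Sp$ by
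\[ \log\frac{\sinh\varrho}{\sinh\sigma}=-\int_\sigma^\infty\big(u(t,\cdot)-1\big)\coth t\,dt .\]
By Proposition~\ref{center}, $\varrho=\sigma+o(1)$. Moreover, $\partial_\sigma(\sinh^{-2}\!\varrho\;\gamma_\sigma)=2u\sinh^{-2}\!\varrho\;\Ao$. By Lemma~\ref{neck}, there is therefore a continuous metric $\gamma_\infty$ with
\begin{equation}\label{growth}
\gamma_\sigma=(1+O(e^{-\sigma}))\sinh^2\!\varrho\;\gamma_\infty .
\end{equation}
As $\eta$ is integrable, $\varrho$ is $C^1$ and its tangential derivative is bounded with respect to $\gamma_\infty$. Also $\partial_\sigma\varrho=u\coth\sigma\tanh\varrho$. Hence $|d\varrho-u\,d\sigma|_g\le Ce^{-\sigma}$.

Since $w\to0$ uniformly, the uniformizing maps of the leaves are bi-Lipschitz from $\gamma_\infty$ to $\Omega$ with constants tending to one. A subsequence converges to an isometry $F$, and $F^*\Omega=\gamma_\infty$ almost everywhere. The map $X=(\varrho,F)$, in polar coordinates, satisfies the assumptions of Lemma~\ref{gauge}(i).
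\end{proof}

\begin{proposition}[Charts of order greater than two]\label{high}
If $\tau>2$, a manifold with a round foliation satisfying {\upshape(d)} is $\mathcal C^2_{\tau,\upsilon}$-asymptotically hyperbolic.
\end{proposition}
\begin{proof}
We use the hyperbolic Cartan connection, cf.\ \cite{Min}. Give $\mathcal T=TM\oplus\R I$ the Lorentzian metric with $\langle I,I\rangle=-1$ and the metric connection
\[ D_YZ=\nabla_YZ+g(Y,Z)I,\qquad D_YI=Y. \]
Norms refer to the positive metric with $|I|=1$. The curvature of $D$ is bounded by $C|E|$. On $\mathfrak{so}(\mathcal T)$, the operator $D_Y-\nabla_Y$ is symmetric with eigenvalues $0,\pm|Y|$. Parallel transport along a curve of length $l$ therefore changes norms in $\mathfrak{so}(\mathcal T)$ by a factor of at most $e^l$.

\emph{Step 1 (the limit connection).} Identify the bundles $\mathcal T|_{\Sigma_\sigma}$ by parallel transport along the normal flow. Then $D$ induces connections $D^\sigma$ on one bundle over $\Sp$, and $\partial_\sigma D^\sigma$ is the curvature contracted with $u\nu$. Let $|\cdot|_\sigma$ be the norm of $\mathfrak{so}(\mathcal T)$-valued $1$-forms on $\Sigma_\sigma$. Flow lines from $\Sigma_\sigma$ to $\Sigma_t$ have length $t-\sigma+O(1)$. With \eqref{growth}, this gives
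\begin{equation}\label{norms}
|\cdot|_\sigma\le Ce^{2(t-\sigma)}|\cdot|_t\qquad(t\ge\sigma).
\end{equation}
As $\tau>2$, the $D^\sigma$ converge uniformly to a continuous metric connection $D^\infty$, and $|D^\sigma-D^\infty|_\sigma\le Ce^{-\tau\sigma}$.

\emph{Step 2 (it is flat).} With $n_\pm=\nu\pm I$ and $A_\pm=A\pm\gamma$, we have along a leaf
\[ D_Yn_\pm=A_\pm Y,\qquad D_YZ=\nabla^\gamma_YZ-\tfrac12A_-(Y,Z)n_+-\tfrac12A_+(Y,Z)n_- .\]
For any two symmetric tensors $A_\pm$, these formulas define a metric connection. It is flat if the $A_\pm$ are commuting Codazzi tensors with $2K=\tr A_+\tr A_--\langle A_+,A_-\rangle$. These conditions hold for
\[ \tilde A_+=(1+\coth\sigma)\gamma,\qquad\tilde A_-=\frac{K\gamma+2T}{1+\coth\sigma}. \]
The resulting flat connection satisfies $|\tilde D^\sigma-D^\sigma|_\sigma\le C(|\Ao|+|K-s^{-2}|+|T|)$. By (d) and \eqref{gauss}, the first two terms are $o(\rho^{-2})$. Then $\Delta w=1-\rho^2Ke^{2w}\to0$, so $w\to0$ in $H^2$ and $\rho^4\fint_\Sigma|T|^2\to0$. By \eqref{norms}, $\tilde D^\sigma\to D^\infty$ in $L^2$. Hence $D^\infty$ is flat in the sense of distributions.

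\emph{Step 3 (the chart).} A weakly flat connection with coefficients in $L^p$, $p>2$, on a simply connected surface has a parallel $W^{1,p}$-frame, \cite{Mar}. For $D^\infty$ this frame is $C^1$, and we choose it orthonormal. Extended along the flow, it identifies $\mathcal T$ with $\R^{3,1}$ such that $D=d+O(e^{-\tau\sigma})$. The section $I$ becomes a $C^1$-map $X$ to the hyperboloid $\Hy$, and $DI=\mathrm{id}$ gives $X^*b=g+O(e^{-\tau\sigma})$.

The image of a flow line has velocity $u\nu$, and the covariant derivative of its unit tangent is $-\nabla u$. Let $\vartheta$ be the angle between this tangent and the radial direction from the initial point. Then $\vartheta'\le|\nabla u|-u\sin\vartheta$, so $\vartheta+\int u\sin\vartheta\le\int\eta/\rho\le1$ if $\sigma_1$ is large. The distance from the initial point is $\int u\cos\vartheta=\sigma+O(1)$. Thus $r\circ X=\sigma+O(1)$, the map $X$ is proper and restricts to a chart, and Lemma~\ref{gauge}(ii) applies.
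\end{proof}

\section{CMC-spheres in asymptotically hyperbolic manifolds}\label{sec:ex}
In this section, a $\mathcal C^2_{\theta,\upsilon}$-asymptotically hyperbolic chart is given, and $p$ is any number with $\theta-\frac2p>\frac32$. For $a\in\R^3$ with $|a|\le1$, we use the polar coordinates obtained by boosting the origin to $\exp(a)$. The decay assumptions hold uniformly in $a$. We denote the mass vector in these coordinates by $\mv(a)$. If $\mv=(m_\infty,0)$, then
\begin{equation}\label{boost}
\mv(a)=m_\infty\Big(\cosh|a|,-\frac{\sinh|a|}{|a|}\,a\Big).
\end{equation}

We describe a radial graph $\Sigma$ by a function $z$ on $\Sp$ with $\cosh r=\cosh\sigma+sz$, and assume $|z|+s^{-1}|\nabla z|\le\frac14$. With $W=(1+|\nabla r|^2/\sinh^2r)^{1/2}$, its hyperbolic second fundamental form is
\begin{equation}\label{Ab}
A_b=W^{-1}\big(\coth r\,(\gamma_b+dr\otimes dr)-\nabla^2r\big).
\end{equation}
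In particular,
\begin{equation}\label{Agraph}
|\Ao|\le C(|h|+|\nabla h|)+Cs^{-2}(|\nabla^2z|+|\nabla z|^2).
\end{equation}
Let $\dot H$ be the derivative of the mean curvature of $\Sigma$ at $b$ in direction $h$, and put $\mu=W\dot H\sinh^3r$. We take the trace of \eqref{Ab} and use $s\Delta z=\sinh r\,\Delta r+\cosh r\,|\nabla r|^2$. The equation $s^{-1}W\sinh^3r\,(H-2\coth\sigma)=0$ then becomes
\begin{equation}\label{cmc}
(\Delta+2)z=\mathcal F:=s^{-1}\mu+\mathcal R,
\end{equation}
where $\mathcal F$ is affine in $\nabla^2z$ and
\begin{equation}\label{rest}
\begin{aligned}
|\mu|&\le Cs^{3-\theta}(1+s^{-2}|\nabla^2z|),\\
|\mathcal R|&\le C(z^2+|\nabla z|^2+s^{2-2\theta})(1+s^{-2}|\nabla^2z|).
\end{aligned}
\end{equation}

The function $\mu$ approximates a multiple of the mass aspect. Gicquaud-Sakovich showed that the mass aspect exists as a distribution by inserting general test functions into $\mathbb U$, \cite{GS}. We need a quantitative version on graphs.

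\begin{lemma}[Weak bounds on the mass aspect]\label{flux}
Assume that $\|z\|_{W^{2,p}}\le\Lambda s^{2-\theta}$ and that $\sigma$ is large depending on $\Lambda$. Then, with constants independent of $\Lambda$,
\[ \|\mu\|_{L^p}\le Cs^{3-\theta},\qquad\|\mu\|_{W^{-1,p}}\le Cs^{2-\theta},\qquad \int_{\Sp}(1,x)\,\mu=-8\pi\,\mv(a)+O(s^{-\delta}). \]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{rest}. For $\varphi\in C^\infty(\Sp)$, let $V=\varphi\sinh r$. Then $P:=\nabla_b^2V-Vb=\sinh r\,(\nabla^2\varphi+\varphi\Omega)$ has norm at most $Ce^{-r}(|\nabla^2\varphi|+|\varphi|)$. The variation formulas for scalar and mean curvature give, with respect to $b$,
\begin{align}
\dv\mathbb U(V)&=V\big(R+6+\dv O(e^{-2\theta r})+O(e^{-2\theta r})\big)-\langle h,P-(\tr P)b\rangle,\label{bulk}\\
\mathbb U(V)(\nu)&=-2V\dot H-\dv_\Sigma\big(Vh(\nu,\cdot)\big)+\langle h,\partial_\nu V\gamma_b-VA_b\rangle .\notag
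\end{align}
By \eqref{Ab}, the second identity implies
\begin{equation}\label{bdry}
\Big|\int_\Sigma\mathbb U(V)(\nu)+2\int_{\Sp}\mu\varphi\Big|\le Cs^{1-\theta}\int_{\Sp}(|\nabla^2z|+|\nabla z|^2)|\varphi|+|\nabla z||\nabla\varphi| .
\end{equation}
Recall the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|\nabla z\|_{L^{2p}}^2\le C\|z\|_{L^\infty}\|z\|_{W^{2,p}}.
\end{equation}
It bounds the right hand side of \eqref{bdry} by $C\Lambda s^{3-2\theta}\|\varphi\|_{W^{1,p'}}\le s^{-\delta}\|\varphi\|_{W^{1,p'}}$. For coordinate spheres, that side vanishes.

Let $\mu_j$ be the function $\mu$ of $\{r=j\}$ for integers $j_0\le j<n:=\lfloor\sigma\rfloor$, let $\mu_n=\mu$, and put $d_j=\mu_{j+1}-\mu_j$. Then $\|d_j\|_{L^p}\le Ce^{(3-\theta)j}$. Integrating \eqref{bulk} between consecutive surfaces gives
\[ \Big|\int d_j\varphi\Big|\le Ce^{(1-\theta)j}\|\varphi\|_{W^{2,p'}}+Ce^{-\delta j}\|\varphi\|_{W^{1,p'}} .\]
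Apply this to the mollification $\varphi_j$ of $\varphi$ at scale $e^{-j}$, and apply the $L^p$-bound to $\varphi-\varphi_j$. We get $\|d_j\|_{W^{-1,p}}\le Ce^{(2-\theta)j}$. Summation over $j$ proves the second claim. For the third, integrate \eqref{bulk} from $\Sigma$ to infinity with $\varphi\in\{1,x_i\}$, and note that $\cosh r-\sinh r$ does not contribute to the limit.
\end{proof}

\begin{proposition}[Regularity of centered CMC-spheres]\label{apriori}
There is $\ve_0>0$ with the following property. Let $\Sigma$ be a sphere with $H=2\coth\sigma$ on which $|r-\sigma|+|\nu-\partial_r|\le\ve\le\ve_0$. Then $\Sigma$ is a graph about a center $a$ with $|a|\le C\ve$, and
\begin{gather}
\int zx=0,\qquad\|z\|_{W^{1,p}}+s^{-1}\|z\|_{W^{2,p}}\le Cs^{1-\theta},\label{zest}\\
\|\mathcal R\|_{L^p}\le Cs^{-1-\delta},\qquad|\Ao|\le Cs^{2/p-\theta},\qquad\mv(a)=(m(\Sigma),0)+O(s^{-\delta}).\label{mest}
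\end{gather}
If moreover $\mv=(m_\infty,0)\ne0$, then $|r-\sigma|+|\nu-\partial_r|\le Cs^{-\delta}$, the operator $L$ is invertible, $L^{-1}(2s^{-2})=1+O(s^{-\delta})$, and the lowest eigenvalue of $\B$ on functions of mean value zero is $6m_\infty s^{-3}+O(s^{-3-\delta})$.
\end{proposition}
\begin{proof}
For small $a$, the radial projection of $\Sigma$ is a covering of $\Sp$. So $\Sigma$ is a graph, with $z=-a\cdot x+O(\ve+|a|^2)$. Brouwer's theorem gives a center with $|a|\le C\ve$ and $\int zx=0$. For it, $|z|+s^{-1}|\nabla z|\le C\ve$. By \eqref{cmc}, \eqref{rest}, and \eqref{GN},
\[ \|z\|_{W^{2,p}}\le Cs^{2-\theta}+C(\ve+s^{-\theta})\|z\|_{W^{2,p}} .\]
Thus $\|z\|_{W^{2,p}}\le Cs^{2-\theta}$, and Lemma~\ref{flux} applies. Also, $|\mathcal R|\le C(z^2+|\nabla z|^2)$ up to a term of $L^p$-norm $O(s^{4-3\theta})\le O(s^{1-\theta})$. Testing \eqref{cmc} with $z$ gives $\|z\|_{H^1}\le C(\ve+s^{1-\theta})$. For $\frac1q=\frac12+\frac1p$ we have $L^q\subset W^{-1,p}$, so
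\[ \|z\|_{W^{1,p}}\le C\|\mathcal F\|_{W^{-1,p}}\le Cs^{1-\theta}+C\|z\|_{H^1}\|z\|_{W^{1,p}} .\]
This proves \eqref{zest}. Interpolation gives
\begin{equation}\label{zC1}
\|z\|_{C^1}\le Cs^{1-\theta+2/p}\le Cs^{-1/2-\delta},
\end{equation}
and hence the bound on $\mathcal R$. Integrating \eqref{cmc} against $x_i$ and $1$ now gives $\mv^i(a)=O(s^{-\delta})$ and $s\fint z=-\mv^0(a)+O(s^{-\delta})$. The area satisfies $\kappa=1+2\fint z+O(s^{-1-\delta})$. Therefore $m(\Sigma)=\mv^0(a)+O(s^{-\delta})$.

By \eqref{zest}, $\|\rho^{-2}\gamma-\Omega\|_{W^{1,p}}\le Cs^{1-\theta}$. The map $(F,f)\mapsto e^{2f}F^*\Omega$ from $W^{2,p}\times W^{1,p}$ to $W^{1,p}$ is a smooth submersion at $(\mathrm{id},0)$. After composing with a M\"obius map at distance $O(s^{1-\theta})$ from the identity, we get $\|w\|_{W^{1,p}}\le Cs^{1-\theta}$. By \eqref{Agraph}, $\|\Ao\|_{L^p(\Sigma)}\le Cs^{2/p-\theta}$, and \eqref{codazzi} with $\ell=1$ gives the pointwise bound. In particular,
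\[ \|w\|_{H^1}^2+\int_\Sigma|\zeta|\le C\rho^{-1-\delta}. \]

Now let $\mv=(m_\infty,0)\neq0$. By \eqref{boost} and \eqref{mest}, $|a|+|m-m_\infty|\le Cs^{-\delta}$. This gives the first claim, and Lemma~\ref{jacobi} applies. The inequality \eqref{kernel} reduces to
\[ |6m-\rho\lambda|\,|\beta|\le C\rho^{-\delta}(1+\rho|\lambda|)N .\]
For $\lambda=0$, we get $|\beta|\le C\rho^{-\delta}|t|$. The cases $t=0$ and $t=1$ give the two claims on $L$.

Let $\lambda\rho^{-2}$ be the lowest eigenvalue in question. As $\|w\|_{C^1}\le C\rho^{-\delta}$, we have $\B(f)=\int_{\Sp}(|\nabla f|^2-2f^2)+O(\rho^{-\delta}\|f\|_{H^1}^2)$, and so $|\lambda|\le C\rho^{-\delta}$. An eigenfunction solves the equation of Lemma~\ref{jacobi} for some $t$. It has mean value zero, so $|t|\le C\rho^{-\delta}|\beta|$ and $\beta\ne0$ by \eqref{shape}. Hence $\rho\lambda=6m+O(\rho^{-\delta})$.
\end{proof}

\begin{proposition}[Existence of the foliation]\label{exist}
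Every $\mathcal C^2_{\tau,\upsilon}$-asymptotically hyperbolic manifold with $\tau>\frac32$, $\upsilon>3$, and timelike mass vector has a round foliation.
\end{proposition}
\begin{proof}
Assume $\mv=(m_\infty,0)$ and fix a large $\sigma$. Let $\mathcal Z$ be the set of pairs $(a,z)$ with
\[ |a|\le\tfrac12,\qquad\int zx=0,\qquad\|z\|_{W^{1,p}}+s^{-1}\|z\|_{W^{2,p}}\le\Lambda s^{1-\theta}. \]
It is convex and compact in $\R^3\times C^1$. Let $\Pi$ be the orthogonal projection which removes the span of the $x_i$, and consider
\[ (a,z)\longmapsto\Big(a-\frac s{8\pi m_\infty}\int x\mathcal F,\ (\Delta+2)^{-1}\Pi\mathcal F\Big). \]
This map is continuous on $\mathcal Z$, because $\mathcal F$ is affine in $\nabla^2z$ and hence weakly continuous in $L^p$. As above, $\|\mathcal R\|_{L^p}\le C(\Lambda)s^{-1-\delta}$ on $\mathcal Z$. By Lemma~\ref{flux} and \eqref{boost}, the first component is $(1-\sinh|a|/|a|)a+O(s^{-\delta})$. The second obeys the bound in the definition of $\mathcal Z$ with a constant independent of $\Lambda$. So $\mathcal Z$ is mapped into itself if first $\Lambda$ and then $\sigma$ are large. Schauder's theorem gives a fixed point, and it has $|a|\le Cs^{-\delta}$. It defines a smooth CMC-sphere to which Proposition~\ref{apriori} applies.

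As $L$ is invertible, the implicit function theorem continues this sphere to a locally unique smooth family $\Sigma_\sigma$. The family extends to all larger $\sigma$. Indeed, Proposition~\ref{apriori} improves its own hypothesis, and \eqref{zest} gives compactness for bounded $\sigma$. The lapse function $L^{-1}(2s^{-2})$ is positive and $r=\sigma+o(1)$, so the family foliates the end and satisfies (a). Conditions (b) and (c) are contained in Proposition~\ref{apriori}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
We first assemble the results above, which settles all $\tau\ne2$. Then we treat the rate $\tau=2$, which is an indicial root of $\Delta_L+4$.

\smallskip\noindent\textbf{The mass, and the case $\tau<2$.}
By Proposition~\ref{exist}, a chart with timelike mass vector yields a round foliation. Conversely, let any round foliation be given. Proposition~\ref{low} provides a chart of order $\theta$ with $r=\sigma+o(1)$. By \cite{CH}, the same relation holds in every other chart of order greater than $\frac32$, after composing with an isometry. As $A$ is bounded, $r|_{\Sigma_\sigma}$ has bounded Hessian. Its oscillation is $o(1)$, so its gradient is $o(1)$ and $\nu=\partial_r+o(1)$. Thus Proposition~\ref{apriori} applies to the leaves in each such chart, with $a\to0$.

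By \eqref{mest} and (c), the Hawking masses converge to some $m_\infty\ne0$, and $\mv=(m_\infty,0)$ is timelike. The claims on the stability operator follow from Proposition~\ref{apriori}. For $\tau<2$, we take $\theta=\tau$ and are done.

\smallskip\noindent\textbf{The case $\tau>2$.}
Condition (d) is sufficient by Proposition~\ref{high}. In a chart of order $\tau$, the bound on $\mu$ in \eqref{rest} holds with $\tau$ in place of $\theta$. So \eqref{cmc} and \eqref{mest} give $\|z\|_{W^{2,p}}\le Cs^{2-\tau}$. By \eqref{Agraph} and \eqref{codazzi}, $|\Ao|\le Cs^{2/p-\tau}$. For large $p$, this proves (d).

\smallskip\noindent\textbf{The case $\tau=2$.}
We use polar coordinates about the center $a$ of the leaf under consideration; all constants are uniform in $a$. Let $Y$ range over the three rotation fields about this center.

\emph{Step 1 (the graph function).} Suppose that a chart has every order $\theta<2$ and that
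\begin{equation}\label{crit}
|\mathcal L_Yh|\le Ce^{-r},\qquad |\dot H|\le Ce^{-2r}\ \text{ on the coordinate spheres}.
\end{equation}
We claim that the leaves satisfy
\begin{equation}\label{localz}
\fint_B|\nabla^2z|^4\le C\qquad\text{for all balls $B\subset\Sp$ of radius $s^{-1}$}.
\end{equation}
Take $\theta$ close to $2$ and $p$ large. By \eqref{zC1}, \eqref{mest}, and \eqref{Ab}, we have $|\nabla z|+s^{-1}|\nabla^2z|\le Cs^{-0.9}$ pointwise, and $|h|+|\nabla h|\le Ce^{-1.9r}$. Hence $|\dot H|\le Cs^{-2}$ also on the leaf, and the functions $d_j$ from the proof of Lemma~\ref{flux} satisfy $|d_j|\le Ce^j$.

Integrate the last term of \eqref{bulk} in $r$ between two consecutive surfaces. By \eqref{crit}, the result has the form $\int_{\Sp}\langle k_j,\nabla^2\varphi+\varphi\Omega\rangle$ with $\|k_j\|_{C^1}\le C$. The other terms in \eqref{bulk} and \eqref{bdry} contribute at most $C\|\varphi\|_{W^{1,1}}$. One integration by parts therefore gives $|\int d_j\varphi|\le C\|\varphi\|_{W^{1,1}}$.

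The operator $\mathcal P=\nabla^2(\Delta+2)^{-1}\Pi$ is bounded on $L^4$. At distance $d$, its kernel is $O(d^{-2})$ with gradient $O(d^{-3})$. Let $\chi_j$ be a cut-off function at scale $Ce^{-j}$ around $B$. Then
\[ \Big(\fint_B|\mathcal P(\chi_jd_j)|^4\Big)^{1/4}\le Cs^{1/2}e^{j/2},\qquad \sup_B|\mathcal P((1-\chi_j)d_j)|\le Ce^j .\]
Summing over $j\le\sigma$, we get $(\fint_B|\mathcal P\mu|^4)^{1/4}\le Cs$. Since $\nabla^2z=s^{-1}\mathcal P\mu+\mathcal P\mathcal R$ and $\|\mathcal R\|_{L^4}\le Cs^{-1}$, this proves \eqref{localz}.

\emph{Step 2 (necessity).} A chart of order $2$ satisfies \eqref{crit}. Then \eqref{localz}, \eqref{Agraph}, and \eqref{codazzi} give $|\Ao|\le Cs^{-2}$.

\emph{Step 3 (sufficiency).} Take the chart of Proposition~\ref{low}, for which $\|(\Delta_L+4)h\|_{0,2}<\infty$. Rotations commute with $\Delta_L$, and $|Y|+|\nabla Y|\le Ce^r$. Thus $\|(\Delta_L+4)\mathcal L_Yh\|_{-1,1}<\infty$, and (L2) gives $\|\mathcal L_Yh\|_{1,1}<\infty$. So all terms of $(\Delta_L+4)h$ which contain an angular derivative have finite $\|\cdot\|_{0,2}$. What remains is the indicial operator, cf.\ \cite[Sect.~2]{GL}:
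\[ \|(-\nabla_r^2-2\nabla_r+\mathsf c)h\|_{0,2}<\infty .\]
Here $\mathsf c=0$ on the trace-free tangential part $h^\top$ of $h$, $\mathsf c=3$ on the mixed part, and $\mathsf c=4$ on the two scalar parts.

For $\mathsf c\ge3$, the homogeneous solutions grow at least like $e^r$ or decay at least like $e^{-3r}$. Transporting a function radially from radius $t$ to radius $r>t$ increases its $L^p$-norms on unit balls by at most $Ce^{2(r-t)/p}$, and $3-\frac2p>2$. Variation of constants therefore gives $\|h-h^\top\|_{2,2}<\infty$. For $\mathsf c=0$, one integration from infinity gives $\|(\nabla_r+2)h^\top\|_{1,2}<\infty$. In both estimates, the angular derivatives are controlled by $\mathcal L_Yh$.

By the Sobolev embedding, $e^{2r}|h^\top|$ is uniformly Lipschitz, and the linearized shape operator of the coordinate spheres equals $\frac12\nabla_rh^\top+O(e^{-2r})=-h^\top+O(e^{-2r})$. Hence \eqref{crit} holds, and on the leaf
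\[ \Ao=\Ao_b-h^\top+O(s^{-2}). \]
Assume (d). By \eqref{localz} and \eqref{Ab}, each point of the leaf lies at bounded distance from a point where $|h^\top|\le Cs^{-2}$. By the Lipschitz bound, $|h|\le Cs^{-2}$ on the whole leaf. The leaves cover the end, so $|h|\le Ce^{-2r}$, and interior estimates give the same bound for $\nabla h$. The chart has order $2$.\qed

\section{Proof of Theorem~\ref{counter}}\label{sec:counter}
We deform the spheres of symmetry of the Schwarzschild-Anti-de Sitter metric while keeping their area form, as is done for the collars in \cite{MS}. Let $q\not\equiv0$ be a smooth field of trace-free symmetric endomorphisms of $T\Sp$. For large $\rho$, put
\[ g=\frac{d\rho^2}{V^2}+\rho^2\,\Omega(e^{f(\rho)q}\cdot,\cdot),\qquad V^2=1+\rho^2-\frac{2m}\rho, \]
and extend $g$ smoothly to $\R^3$. We take $f=\rho^{-2}$ for $g_1$ and $f=\rho^{-2}\log\rho$ for $g_2$.

As $\det e^{fq}=1$, the level sets of $\rho$ have area $4\pi\rho^2$ and
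\[ H=\frac{2V}\rho,\qquad\Ao=\tfrac12Vf'q .\]
They are CMC-spheres with $s^{-2}=\rho^{-2}-2m\rho^{-3}$ and Hawking mass exactly $m$. The lapse function is constant on each leaf, so $Q=-\partial_\nu H=2\rho^{-2}-6m\rho^{-3}$. The first non-zero eigenvalue of $-\Delta$ is $2\rho^{-2}(1+O(f))$, which exceeds $Q$. Thus the leaves are strictly stable and $L$ is invertible.

We have $\Ric(\nu,\nu)=Q-|A|^2$ and $K=\rho^{-2}(1+O(f))$. The Gau\ss\ and Codazzi equations then give
\[ E(\nu,\nu)=-2m\rho^{-3}+O(f^2),\qquad R+6=O(f^2),\qquad|E(\nu,\cdot)|_{T\Sigma}|=O(f/\rho). \]
By the Riccati equation, the trace-free tangential part of $E$ is $-\frac12V\rho^{-2}(\rho^2Vf')'q$. This is $O(\rho^{-4})$ for $g_1$ and $O(\rho^{-2})$ for $g_2$. So (a)--(c) hold with the stated rates.

For $g_1$, the family is locally unique by the implicit function theorem. Moreover, $\Ric(\nu,\nu)-\frac12R-1=-2m\rho^{-3}+O(\rho^{-4})$, so the Ricci-mass of the leaves in the sense of \cite{N17} is $(m,0,0,0)+O(\rho^{-1})$. Hence all hypotheses of \cite[Thm~1]{N17} on the cover are met.

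Finally, $\rho^2\max|\Ao|$ tends to $\max|q|>0$ for $g_1$ and to infinity for $g_2$. By the last part of Theorem~\ref{main}, $g_1$ has no chart of order greater than $2$, and $g_2$ has no chart of order $2$.\qed

\end{document}
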